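\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\mspan}{Span}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nnum}{\mathbb{N}}
\newcommand{\rnum}{\mathbb{R}}
\newcommand{\cnum}{\mathbb{C}}
\newcommand{\hilbert}{\mathcal{H}}
\newcommand{\domain}{\mathcal{D}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Self-adjoint extensions of higher-order squeezing operators]{Self-adjoint extensions of higher-order squeezing operators: an elementary proof}
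\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiphoton processes in a single bosonic mode are modeled by the operators $\xi(a^\dag)^ka^l+\xi^*(a^\dag)^la^k+f(a^\dag a)$, $k>l$, acting on finite combinations of Fock states. Fischer, Burgarth and Lonigro proved that, if $k+l\geq3$ and the squeezing term dominates, both deficiency indices equal $k-l$, and they described all self-adjoint extensions. Their proof rests on the Birkhoff--Trjitzinsky theory; later treatments use a theorem on Jacobi matrices obtained from Tur\'an determinants. Here we give a proof whose analytic part is a first-order inequality for one scalar sequence. The inequality holds because the ratio of consecutive terms in the deficiency recurrence has positive real part. We recover the full theorem, and the only result we quote is von Neumann's description of self-adjoint extensions. The asymptotic expansion originally required of $f$ can be replaced by a bounded variation condition.
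\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ordinary squeezed light is produced by creating and annihilating photons in pairs. The generator of this process is quadratic in the bosonic operators $a,a^\dag$, and it determines a unique unitary evolution. It has long been known that difficulties arise when pairs are replaced by larger groups of photons~\cite{FNS}. A natural family in which to study them is
\begin{equation}\label{eq:operator}
    A_{k,l}(f)=\xi(a^\dag)^ka^l+\xi^*(a^\dag)^la^k+f(a^\dag a),\qquad k>l\geq0,
\end{equation}
where the real function $f$ describes, for instance, the energy of the free field or a Kerr nonlinearity. One asks whether this operator is essentially self-adjoint on the span of the Fock states and, if it is not, what its self-adjoint extensions are.

For $l=0$ and $f=0$, Nagel~\cite{Nagel} related the question to Jacobi matrices and the moment problem, and G\'orska, Horzela and Szafraniec~\cite{GHS} studied the recurrence relation obeyed by the deficiency vectors. The family~\eqref{eq:operator} was treated by Fischer, Burgarth and Lonigro~\cite{FBL}, who also pointed out a gap in~\cite{GHS}. To state their main theorem, normalize $|\xi|=1$ and let $\beta_n$ be the norm of $(a^\dag)^ka^l$ applied to the $n$th Fock state. Suppose that $k+l\geq3$, that $f\geq0$, and that there is an asymptotic expansion
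\begin{equation}\label{eq:expansion}
    \frac{f(n)}{\beta_n}\sim\kappa+\frac{L_1}{n^{1/2}}+\frac{L_2}{n}+\dots,\qquad\kappa<2.
\end{equation}
Then both deficiency indices equal $k-l$, and the deficiency spaces and the self-adjoint extensions can be written down explicitly~\cite[Theorem~4.16]{FBL}.

The difficulty is to show that the solution of a second-order recurrence relation is square summable. In~\cite{FBL} this is done by constructing formal series solutions and invoking the Birkhoff--Trjitzinsky theorem~\cite{BT}. The same authors later decomposed squeezing operators into Jacobi matrices~\cite{FBL2}. As noted in~\cite{FKBL}, one can then apply a theorem of \'Swiderski~\cite{Swiderski}, which extends his work with Trojan~\cite{ST}. This is the simplest earlier route known to us. It places the work in the quoted theorem, whose proof follows a sequence of quadratic forms, the Tur\'an determinants, along products of transfer matrices. Related criteria for Jacobi matrices are due to Pruckner~\cite{Pruckner} and Yafaev~\cite{Yafaev}, and a numerical method for general bosonic polynomials is given in~\cite{FSBL}.

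\subsection{Our results}

We prove the whole of~\cite[Theorem~4.16]{FBL} by a direct argument (Theorem~\ref{thm:main}). The recurrence relation in question is
\[
    \gamma_{r+1}d_{r+1}=(1+\iu\delta_r)d_r+\gamma_rd_{r-1},
\]
where $\delta_r$ is real, $\gamma_0=0$, and $\gamma_r\geq r^{3/2}$. We use two facts about it.
\begin{itemize}
    \item The ratio $d_{r+1}/d_r$ lies in the right half-plane.
    \item For an explicit number $\mu_r$, also in the right half-plane, the combination $w_r=d_r+\mu_rd_{r-1}$ obeys a first-order recurrence up to a small multiple of $d_r$.
\end{itemize}
Two numbers in the right half-plane cannot cancel, so $|d_r|$ is at most a constant times $|w_{r+1}|$. This absorbs the error term and gives $|d_r|^2=O(1/\gamma_{r+1})$. The argument requires no formal series, transfer matrices, definiteness of quadratic forms or successive approximations, and it works directly at the spectral parameters $\pm\iu$.

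Both facts are classical. The first is a case of the Christoffel--Darboux identity, see e.g.~\cite[Chapter~1]{Akhiezer}. The second is the factorization used by M\'at\'e, Nevai and Totik~\cite{MNT}, and adapted to unbounded coefficients by Aptekarev and Geronimo~\cite{AG}. The resulting bound is also known, being a special case of~\cite[Theorems~2 and~3]{Swiderski}. What we contribute is the shortcut of using the first fact to control the error in the second. As in~\cite{ST,Swiderski}, bounded variation of the coefficient ratios suffices, so that~\eqref{eq:expansion} can be weakened and $f$ may take either sign.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and records the properties of the coefficients. In Section~\ref{sec:deficiency} we derive the recurrence relation (Lemma~\ref{lem:reduction}), show that its solution is square summable (Proposition~\ref{prop:summable}), and deduce the main theorem (Theorem~\ref{thm:main}). Section~\ref{sec:examples}, which is not needed for that proof, treats polynomial field terms and two examples. Section~\ref{sec:conclusion} comments on the scope of the method.

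\section{Preliminaries}\label{sec:prelim}

Let $\nnum=\{0,1,2,\dots\}$, and let $\hilbert$ be a Hilbert space with an orthonormal basis $(\phi_n)_{n\in\nnum}$ of Fock states. We write $z^*$ for the complex conjugate of $z$. On the dense subspace $\domain_0=\mspan(\phi_n)_{n\in\nnum}$, the annihilation and creation operators are given by $a\phi_n=\sqrt n\,\phi_{n-1}$ and $a^\dag\phi_n=\sqrt{n+1}\,\phi_{n+1}$. Vectors and sequence entries with a negative index are understood to be zero.

\begin{definition}\label{def:operator}
Let $k>l\geq0$ be integers, $\xi=\e^{\iu\theta}$ with $\theta\in\rnum$, and $f:\nnum\to\rnum$. We denote by $A=A_{k,l}(f)$ the operator~\eqref{eq:operator} with domain $\domain_0$, and we set $\Delta=k-l$.
\end{definition}

The normalization $|\xi|=1$ is the one used in~\cite[Theorem~4.16]{FBL}. Any other $\xi\neq0$ reduces to it on dividing the operator by $|\xi|$.

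Put $\beta_n=0$ for $n<l$, and
\begin{equation}\label{eq:beta}
    \beta_n=\Biggl(\prod_{j=1}^{l}(n-l+j)\prod_{j=1}^{k}(n-l+j)\Biggr)^{1/2}\qquad\text{for }n\geq l.
\end{equation}
In the notation of~\cite{FBL}, $\beta_n=\beta^{kl}_n$ and $\beta_{n-\Delta}=\beta^{lk}_n$. Repeated application of $a$ and $a^\dag$ gives
\begin{equation}\label{eq:action}
    A\phi_n=\e^{\iu\theta}\beta_n\phi_{n+\Delta}+f(n)\phi_n+\e^{-\iu\theta}\beta_{n-\Delta}\phi_{n-\Delta}.
\end{equation}
The matrix of $A$ is thus Hermitian, so $A$ is symmetric. It couples the indices $n\geq l$ only within the $\Delta$ disjoint progressions $n_0,n_0+\Delta,n_0+2\Delta,\dots$, where $l\leq n_0<k$. For a fixed such $n_0$ we write
\begin{equation}\label{eq:gamma}
    \gamma_r=\beta_{n_0+(r-1)\Delta},\qquad\delta_r=f(n_0+r\Delta),\qquad r\in\nnum.
\end{equation}

\begin{lemma}\label{lem:gamma}
We have $\gamma_0=0$, $\gamma_r\geq r^{(k+l)/2}$ and $\gamma_r=O(r^{(k+l)/2})$. The ratio $\gamma_r/\gamma_{r+1}$ increases to $1$.
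\end{lemma}

\begin{proof}
Since $n_0-\Delta<l$, we have $\gamma_0=0$. For $r\geq1$, formula~\eqref{eq:beta} expresses $\gamma_r^2$ as a product of $k+l$ factors $(r-1)\Delta+m$, with integers $m\geq1$ independent of $r$. Each factor is at least $r$ and is $O(r)$. Moreover, $(\gamma_r/\gamma_{r+1})^2$ is the product of the positive numbers $1-\Delta/(r\Delta+m)$, each of which increases to $1$.
\end{proof}

\begin{definition}
A sequence $(y_r)$ has \emph{bounded variation} if $\sum_r|y_{r+1}-y_r|<\infty$.
\end{definition}

Such sequences converge. They form a vector space which contains all bounded monotone sequences and all absolutely summable ones. By the triangle inequality, bounded variation passes to subsequences.

\section{Deficiency spaces and self-adjoint extensions}\label{sec:deficiency}

Let $K_\pm=\Ran(A\pm\iu)^\perp$ be the deficiency spaces of $A$, and $n_\pm=\dim K_\pm$ its deficiency indices. We use von Neumann's theorem, valid for every densely defined symmetric operator, in the following form~\cite[Section~X.1]{RS}. The operator $A$ is essentially self-adjoint exactly when $n_+=n_-=0$. Its self-adjoint extensions correspond bijectively to the unitary maps $V:K_+\to K_-$, the extension belonging to $V$ being the restriction of $A^*$ to
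\begin{equation}\label{eq:neumann}
    \domain(\overline A)+(I-V)K_+,
\end{equation}
where $\overline A$ is the closure of $A$.

\subsection{The recurrence relation for the deficiency vectors}

For each $l\leq n_0<k$, consider the recurrence relation
\begin{equation}\label{eq:recurrence}
    \gamma_{r+1}d_{r+1}=(1+\iu\delta_r)d_r+\gamma_rd_{r-1},\qquad r\in\nnum.
\end{equation}
Since $\gamma_0=0$ and $\gamma_{r+1}>0$, it has exactly one solution for each value of $d_0$. Fix any nonzero solution $d^{(n_0)}$, put $d_r^{(n_0,+)}=d_r^{(n_0)}$ and $d_r^{(n_0,-)}=(d_r^{(n_0)})^*$, and form the series
\begin{equation}\label{eq:vectors}
    \varphi^\pm_{n_0}=\sum_{r=0}^\infty(\pm\iu)^r\e^{\iu r\theta}d_r^{(n_0,\pm)}\phi_{n_0+r\Delta}.
\end{equation}
They converge in $\hilbert$ if and only if $d^{(n_0)}\in\ell^2$. The following reduction is the one of~\cite{GHS,FBL}; we include its proof.

\begin{lemma}\label{lem:reduction}
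The space $K_\pm$ is spanned by those $\varphi^\pm_{n_0}$ for which $d^{(n_0)}\in\ell^2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:action}, a vector $\sum_nc_n\phi_n\in\hilbert$ belongs to $K_\pm$ if and only if
\[
    \e^{-\iu\theta}\beta_nc_{n+\Delta}+(f(n)\mp\iu)c_n+\e^{\iu\theta}\beta_{n-\Delta}c_{n-\Delta}=0\qquad\text{for all }n\in\nnum.
\]
For $n<l$ this says that $c_n=0$. Along the progression $n=n_0+r\Delta$, substitute $c_n=(\pm\iu)^r\e^{\iu r\theta}u_r$ and divide by $(\pm\iu)^{r+1}\e^{\iu r\theta}$. The result is
\[
    \gamma_{r+1}u_{r+1}=(1\pm\iu\delta_r)u_r+\gamma_ru_{r-1},
\]
whose solutions are the multiples of $d^{(n_0,\pm)}$. As the progressions are disjoint, $(c_n)$ is square summable if and only if it is so along each of them.
\end{proof}

\subsection{Square summability}

The next statement contains all the analysis. It applies to general coefficients, not only to those in~\eqref{eq:gamma}.

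\begin{proposition}\label{prop:summable}
Let $\gamma_0=0$, $\gamma_r>0$ for $r\geq1$, and $\delta_r\in\rnum$. Suppose that $\sum_{r\geq1}1/\gamma_r<\infty$, and that the sequences
\begin{equation}\label{eq:pq}
    p_r=\frac{\gamma_r}{\gamma_{r+1}},\qquad q_r=\frac{\delta_r}{\gamma_{r+1}}
\end{equation}
have bounded variation, with $p_r\to1$ and $q_r\to\kappa\in(-2,2)$. Then every solution of~\eqref{eq:recurrence} satisfies $|d_r|^2=O(1/\gamma_{r+1})$, and hence belongs to $\ell^2$.
\end{proposition}

We prove it in two steps.

\subsubsection{Step 1: excluding cancellations}

\begin{lemma}\label{lem:sign}
Let $\gamma_0=0$, $\gamma_r>0$ for $r\geq1$, and $\delta_r\in\rnum$. A nonzero solution of~\eqref{eq:recurrence} has no zero entries and satisfies $\Real(d_{r+1}/d_r)>0$ for all $r\in\nnum$. In particular,
\begin{equation}\label{eq:no-cancellation}
    |d_{r+1}+\mu d_r|\geq(\Real\mu)\,|d_r|\qquad\text{for all }\mu\in\cnum.
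\end{equation}
\end{lemma}

\begin{proof}
Multiplying~\eqref{eq:recurrence} by $d_r^*$, taking real parts and iterating, we find
\begin{equation}\label{eq:flux}
    \gamma_{r+1}\Real(d_{r+1}d_r^*)=|d_r|^2+\gamma_r\Real(d_rd_{r-1}^*)=\sum_{s=0}^r|d_s|^2\geq|d_0|^2>0.
\end{equation}
Hence $d_r\neq0$ and $\Real(d_{r+1}/d_r)>0$. Now apply $|z|\geq\Real z$ to $z=d_{r+1}/d_r+\mu$.
\end{proof}

\subsubsection{Step 2: passing to a first-order inequality}

\begin{proof}[Proof of Proposition~\ref{prop:summable}]
Let $d$ be a nonzero solution. Since $|\kappa|<2$, there is $\sigma>0$ such that $p_r-q_r^2/4\geq\sigma^2$ for all large $r$. For these $r$, set
\[
    \mu_r=\sqrt{p_r-q_r^2/4}-\iu q_r/2,\qquad w_r=d_r+\mu_rd_{r-1}.
\]
Then $\Real\mu_r\geq\sigma$. Also, $(\mu_r)$ has bounded variation, because $\mu_r$ is a Lipschitz function of $(p_r,q_r)$ near $(1,\kappa)$.

As $\mu_r^*-\mu_r=\iu q_r$ and $|\mu_r|^2=p_r$, the recurrence~\eqref{eq:recurrence} reads
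\[
    d_{r+1}=(\mu_r^*-\mu_r+1/\gamma_{r+1})d_r+|\mu_r|^2d_{r-1}.
\]
Adding $\mu_{r+1}d_r$ to both sides, we obtain
\begin{equation}\label{eq:first-order}
    w_{r+1}=\mu_r^*w_r+\varepsilon_rd_r,\qquad\varepsilon_r=\mu_{r+1}-\mu_r+1/\gamma_{r+1},
\end{equation}
where $\sum_r|\varepsilon_r|<\infty$. By~\eqref{eq:no-cancellation},
\begin{equation}\label{eq:control}
    |d_r|\leq|w_{r+1}|/\sigma.
\end{equation}
Use this to bound the last term in~\eqref{eq:first-order}. Since $|\mu_r|=\sqrt{\gamma_r/\gamma_{r+1}}$, we get
\begin{equation}\label{eq:key}
    \bigl(1-|\varepsilon_r|/\sigma\bigr)\sqrt{\gamma_{r+1}}\,|w_{r+1}|\leq\sqrt{\gamma_r}\,|w_r|.
\end{equation}
Choose $R$ so large that $\sum_{r\geq R}|\varepsilon_r|/\sigma\leq1/2$. For $r\geq R$ we then have $\prod_{s=R}^r(1-|\varepsilon_s|/\sigma)\geq1/2$, so that~\eqref{eq:control} and~\eqref{eq:key} give
\[
    \sigma\sqrt{\gamma_{r+1}}\,|d_r|\leq\sqrt{\gamma_{r+1}}\,|w_{r+1}|\leq2\sqrt{\gamma_R}\,|w_R|.\qedhere
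\]
\end{proof}

\begin{remark}
An identity of the form~\eqref{eq:first-order} is also the starting point of~\cite[Section~2]{AG}. At a real spectral parameter the solution is real, and one recovers it from the analogue of $w_r$ by taking imaginary parts. To cover nonreal parameters, the proof of~\cite[Theorem~1]{AG} bounds the solution separately, using a Green function and two Picard iterations. Here that work is replaced by~\eqref{eq:no-cancellation}.

The relation with the method of~\cite{ST,Swiderski} is seen from
\[
    |w_r|^2=\Bigl[|d_r|^2+p_r|d_{r-1}|^2-q_r\Imag(d_rd_{r-1}^*)\Bigr]+2(\Real\mu_r)\Real(d_rd_{r-1}^*).
\]
The bracket is the Tur\'an form at spectral parameter zero, written in our variables. That method proves such forms to be uniformly definite and then estimates their increments. Adding the last term, which is positive by~\eqref{eq:flux}, completes a square. This is why the linear identity~\eqref{eq:first-order} is enough.
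\end{remark}

\subsection{Parametrization of the extensions}

We are now ready for the main theorem. Under hypothesis~(a), it is~\cite[Theorem~4.16]{FBL}.

\begin{theorem}\label{thm:main}
Let $A=A_{k,l}(f)$ be as in Definition~\ref{def:operator}, with $k+l\geq3$. Suppose that either
\begin{enumerate}[(a)]
    \item $f\geq0$, and $f(n)/\beta_n$ has an asymptotic expansion~\eqref{eq:expansion} in powers of $n^{-1/2}$ with $\kappa<2$; or, more generally,
    \item $(f(n)/\beta_n)_{n\geq l}$ has bounded variation, and its limit $\kappa$ lies in $(-2,2)$.
\end{enumerate}
Then the following statements hold.
\begin{enumerate}[(i)]
    \item The vectors $(\varphi^\pm_{n_0})_{l\leq n_0<k}$ of~\eqref{eq:vectors} form an orthogonal basis of $K_\pm$. Thus $n_\pm=\Delta=k-l$, and $A$ is not essentially self-adjoint.
    \item The self-adjoint extensions of $A$ correspond bijectively to the unitary matrices $U=(U_{ij})_{i,j=0}^{\Delta-1}$. The extension $A^U$ is the restriction of $A^*$ to $\domain(\overline A)+\domain_U$, where
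    \[
        \domain_U=\mspan\Biggl\{\varphi^+_{l+i}-\sum_{j=0}^{\Delta-1}U_{ij}\frac{\|\varphi^+_{l+i}\|}{\|\varphi^+_{l+j}\|}\varphi^-_{l+j}\;:\;0\leq i<\Delta\Biggr\}.
    \]
    \item The space $\domain_0+\domain_U$ is a core of $A^U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under~(a) we have $0\leq\kappa<2$ and
\[
    f(n)/\beta_n=\kappa+L_1n^{-1/2}+L_2n^{-1}+O(n^{-3/2}).
\]
The first three terms are multiples of bounded monotone sequences, and the remainder is absolutely summable. So~(a) implies~(b), and we assume~(b).

(i) Fix $l\leq n_0<k$, and define $p_r,q_r$ by~\eqref{eq:gamma} and~\eqref{eq:pq}. By Lemma~\ref{lem:gamma}, $\sum_{r\geq1}1/\gamma_r\leq\sum_{r\geq1}r^{-3/2}<\infty$, and $(p_r)$ increases to $1$, so it has bounded variation. The sequence $q_r=f(n_0+r\Delta)/\beta_{n_0+r\Delta}$ is a subsequence of the one in~(b). Proposition~\ref{prop:summable} therefore gives $d^{(n_0)}\in\ell^2$. By Lemma~\ref{lem:reduction}, the $\Delta$ nonzero vectors $\varphi^\pm_{n_0}$ span $K_\pm$. They are orthogonal because they are supported on disjoint progressions.

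(ii) By~\eqref{eq:vectors}, $\|\varphi^-_{n_0}\|=\|\varphi^+_{n_0}\|$. Hence the vectors $\chi_i^\pm=\varphi^\pm_{l+i}/\|\varphi^+_{l+i}\|$, $0\leq i<\Delta$, form an orthonormal basis of $K_\pm$. The formula $V\chi_i^+=\sum_jU_{ij}\chi_j^-$ is a bijection between unitary maps $V:K_+\to K_-$ and unitary matrices $U$, and it gives $(I-V)K_+=\domain_U$. The claim follows from~\eqref{eq:neumann}.

(iii) Let $\psi\in\domain(\overline A)$ and $\varphi\in\domain_U$. Choose $\psi_m\in\domain_0$ with $\psi_m\to\psi$ and $A\psi_m\to\overline A\psi$. Since $A^U$ extends $\overline A$, the vectors $\psi_m+\varphi$ converge to $\psi+\varphi$ in the graph norm of $A^U$.
\end{proof}

\section{Polynomial field terms and two examples}\label{sec:examples}

The tools above also give the criteria for essential self-adjointness in~\cite[Proposition~5.1]{FBL}. We do not revisit the assertions on semiboundedness made there.

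\begin{proposition}\label{prop:polynomial}
Let $f$ be a real polynomial or, more generally, a finite real linear combination of powers $n^\alpha$ with $\alpha\geq0$. Set $\kappa=\lim_{n\to\infty}f(n)n^{-(k+l)/2}\in[-\infty,\infty]$.
\begin{enumerate}[(i)]
    \item If $k+l\geq3$ and $|\kappa|<2$, the conclusions of Theorem~\ref{thm:main} hold.
    \item If $k+l\leq2$ or $|\kappa|>2$, then $A$ is essentially self-adjoint.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu=(k+l)/2$. By~\eqref{eq:beta}, $1/\beta_n=n^{-\nu}(1+b/n+O(n^{-2}))$ for some real $b$. In particular, $f(n)/\beta_n\to\kappa$.

(i) Since $\kappa$ is finite, only exponents $\alpha\leq\nu$ occur in $f$. For these, the sequence $n^\alpha/\beta_n=n^{\alpha-\nu}+bn^{\alpha-\nu-1}+O(n^{-2})$ has bounded variation. Thus hypothesis~(b) of Theorem~\ref{thm:main} holds.

(ii) By Lemma~\ref{lem:reduction}, it suffices to rule out a nonzero solution $d\in\ell^2$ of~\eqref{eq:recurrence}. By~\eqref{eq:flux}, such a solution would satisfy
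\begin{equation}\label{eq:lower}
    |d_rd_{r+1}|\geq|d_0|^2/\gamma_{r+1}.
\end{equation}
If $k+l\leq2$, the left-hand side is summable and the right-hand side is not; this is Carleman's classical argument. Suppose instead that $|\kappa|>2$. The ratios $x_r=d_{r+1}/d_r$ obey
\begin{equation}\label{eq:ratio}
    x_r=1/\gamma_{r+1}+\iu q_r+p_r/x_{r-1},
\end{equation}
where the last term is absent for $r=0$. As $p_r\leq1$, there are $\eta>0$ and $R\geq1$ such that $|x_r|+1/|x_{r-1}|\geq2+\eta$ for $r\geq R$. If $|x_r|\geq1$ for some $r\geq R$, the same then holds for all later indices, contradicting $d\in\ell^2$. Hence $|x_r|<1$, and so $|x_{r-1}|<1/(1+\eta)$, for all $r\geq R$. Thus $d_r$ decays exponentially, which contradicts~\eqref{eq:lower} and Lemma~\ref{lem:gamma}.
\end{proof}

\begin{example}[Kerr term]
Let $l=0$ and $k\geq3$. A Kerr term $K(a^\dag)^ha^h$, with $K>0$ and $h\geq1$, corresponds to $f(n)=Kn(n-1)\cdots(n-h+1)$. By Proposition~\ref{prop:polynomial}, $n_\pm=k$ if $2h<k$, or if $2h=k$ and $K<2$. The same holds without a Kerr term. If $2h>k$, or if $2h=k$ and $K>2$, then $n_\pm=0$.
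\end{example}

\begin{example}[Oscillating field term]
Bounded variation in hypothesis~(b) cannot be replaced by mere convergence. We use the familiar device of a modulation of period two. Let $t_r=(r+1)^{-1/4}$, and choose $f$ so that $q_r=(-1)^rt_r$ on every progression. Then $f(n)/\beta_n\to0$. Inversion reverses the sign of the imaginary part, so~\eqref{eq:ratio} gives $(-1)^r\Imag x_r\geq t_r$ by induction. Multiplying~\eqref{eq:ratio} by $x_{r-1}$ and using $\Real x_{r-1}>0$, we get
\[
    |d_{r+1}/d_{r-1}|\geq\Real(x_rx_{r-1})\geq p_r+t_rt_{r-1}.
\]
The proof of Lemma~\ref{lem:gamma} shows that $p_r=1-O(1/r)$, so the right-hand side eventually exceeds $1$. No nonzero solution is therefore square summable, and $A$ is essentially self-adjoint.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

We have derived the classification of~\cite{FBL} from the inequality~\eqref{eq:key}. Each hypothesis has a visible role in it. The condition $|\kappa|<2$ keeps $\mu_r$ away from the imaginary axis. The regularity of $f(n)/\beta_n$ makes the increments of $\mu_r$ summable. The condition $k+l\geq3$ makes $1/\gamma_r$ summable, which controls both the remaining error term and the norm of the solution.

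The proof gives a bound on the Fock coefficients of the deficiency vectors, which is all that the theorem requires. It does not give the complete asymptotic series obtained in~\cite{FBL} along the way. Like the original theorem, it leaves out the threshold $|\kappa|=2$, where $\Real\mu_r$ is no longer bounded away from zero.

\begin{thebibliography}{99}
\small

\bibitem{FNS}
R.~A. Fisher, M.~M. Nieto, and V.~D. Sandberg. ``Impossibility of naively generalizing squeezed coherent states''. Phys. Rev. D \textbf{29} (1984), 1107--1110.

\bibitem{Nagel}
B. Nagel. ``Higher power squeezed states, Jacobi matrices, and the Hamburger moment problem'' (1997). arXiv:quant-ph/9711028.

\bibitem{GHS}
K. G\'orska, A. Horzela, and F.~H. Szafraniec. ``Squeezing of arbitrary order: the ups and downs''. Proc. R. Soc. A \textbf{470} (2014), 20140205. arXiv:1402.2569.

\bibitem{FBL}
F. Fischer, D. Burgarth, and D. Lonigro. ``Self-adjoint realizations of higher-order squeezing operators'' (2025). arXiv:2508.09044. Statement numbers refer to the arXiv version.

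\bibitem{BT}
G.~D. Birkhoff and W.~J. Trjitzinsky. ``Analytic theory of singular difference equations''. Acta Math. \textbf{60} (1933), 1--89.

\bibitem{FBL2}
F. Fischer, D. Burgarth, and D. Lonigro. ``Essentially singular limits of Jacobi operators and applications to higher-order squeezing'' (2026). arXiv:2605.21355.

\bibitem{FKBL}
F. Fischer, F. Knapp, D. Burgarth, and D. Lonigro. ``Self-adjoint extensions of $k$-photon light--matter Hamiltonians'' (2026). arXiv:2607.22378.

\bibitem{Swiderski}
G. \'Swiderski. ``Spectral properties of block Jacobi matrices''. Constr. Approx. \textbf{48} (2018), 301--335. arXiv:1705.06138.

\bibitem{ST}
G. \'Swiderski and B. Trojan. ``Periodic perturbations of unbounded Jacobi matrices I: Asymptotics of generalized eigenvectors''. J. Approx. Theory \textbf{216} (2017), 38--66. arXiv:1602.06273.

\bibitem{Pruckner}
R. Pruckner. ``Density of the spectrum of Jacobi matrices with power asymptotics'' (2017). arXiv:1704.06789.

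\bibitem{Yafaev}
D.~R. Yafaev. ``Asymptotic behavior of orthogonal polynomials without the Carleman condition''. J. Funct. Anal. \textbf{279} (2020), 108648. arXiv:1911.10475.

\bibitem{FSBL}
F. Fischer, H. Schulz-Baldes, D. Burgarth, and D. Lonigro. ``When is a bosonic operator a Hamiltonian?'' (2026). arXiv:2610.33545.

\bibitem{Akhiezer}
N.~I. Akhiezer. \emph{The Classical Moment Problem and Some Related Questions in Analysis}. Oliver \& Boyd, 1965.

\bibitem{MNT}
A. M\'at\'e, P. Nevai, and V. Totik. ``Asymptotics for orthogonal polynomials defined by a recurrence relation''. Constr. Approx. \textbf{1} (1985), 231--248.

\bibitem{AG}
A.~I. Aptekarev and J.~S. Geronimo. ``Measures for orthogonal polynomials with unbounded recurrence coefficients''. J. Approx. Theory \textbf{207} (2016), 339--347. arXiv:1408.5349.

\bibitem{RS}
M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}. Academic Press, 1975.

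\end{thebibliography}

\end{document}
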